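\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathsf{E}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\N}{\mathsf{N}}
\renewcommand{\S}{\mathsf{S}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\M}{\mathcal{M}}

\title{\textsf{Moving a self-avoiding robotic arm optimally:\\ flat tunnels are easy, thick tunnels are hard.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ardila, Baker, and Yatchak showed how to move a robotic arm optimally in a strip of width $1$, by proving that its state complex is CAT(0). We study the unrestricted arm, whose links may face in any direction as long as the arm does not intersect itself. In a flat tunnel of any fixed width, we find in polynomial time a motion that minimizes the number of moves, the number of steps, or the time, and we approximate the Euclidean optimum. No global curvature condition is needed.

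We also show that flatness cannot be relaxed. In every sufficiently wide tunnel of thickness at least $1$, it is PSPACE-complete to decide whether the arm can be straightened, and straightening it can take exponentially many moves.
\end{abstract}

\section{\textsf{Introduction}}

Consider a robotic arm made of $n$ unit links, pinned to the corner of a tunnel in the grid. It moves by switching corners and flipping its end, and it may never intersect itself. We want to take it from one position to another as efficiently as possible.

The positions of such a robot are the vertices of a cubical complex, its \emph{state complex} \cite{AG,GP}. Ardila, Baker, and Yatchak \cite{ABY} proved that the state complex of the arm in a strip of width $1$ is CAT(0). Using the combinatorial description of CAT(0) cubical complexes in \cite{AOS}, they deduced how to move that arm optimally under four metrics: number of moves, number of steps of simultaneous moves, time, and Euclidean length. Ardila, Bastidas, Ceballos, and Guo \cite{ABCG} extended this to flat tunnels of any width, for arms with no links facing west. Denniston, Muth, and Singh \cite{DMS} replaced the cross-section by an arbitrary graph; their arm also never faces backwards, and it makes no moves inside a cross-section. For the unrestricted arm, \cite[Section 8]{ABCG} reports the CAT(0) property in width $2$ and leaves larger widths open.

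In this paper we solve the motion planning problem for the unrestricted arm in every flat tunnel. As in \cite{ABY,ABCG}, the arm starts out fully horizontal. We call a position \emph{reachable} if it can be obtained from that one.

\begin{theorem}\label{th:flat}
For the unrestricted arm of length $n$ in a flat tunnel of width $m$, the following can be done in time $f(m)\,n^{O(1)}$, where $f$ depends only on $m$ and the exponent is absolute:
\begin{itemize}
\item[a.] deciding whether a position is reachable;
\item[b.] finding a motion between two reachable positions with the fewest moves, one with the fewest steps, and one that takes the least time.
\end{itemize}
A motion whose Euclidean length is within $\varepsilon$ of the optimum can be found in time $f(m)(n+\log\frac1\varepsilon)^{O(1)}$. Any two reachable positions are at most $f(m)\,n^2$ moves apart.
\end{theorem}

It is natural to hope for the same result in a three-dimensional tunnel with a fixed cross-section. A single extra layer is enough to rule this out.

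\begin{theorem}\label{th:thick}
There are constants $m_0$ and $c_0>0$ such that the following hold in every tunnel of width $m_0\le m\le\infty$ and thickness $1\le h\le\infty$.
\begin{itemize}
\item[a.] Deciding whether a position is reachable is PSPACE-complete.
\item[b.] For all large $n$, some reachable position of length $n$ is at least $2^{c_0n}$ moves away from the horizontal one.
\end{itemize}
\end{theorem}

Our function $f$ grows quickly, and we do not know whether Theorem \ref{th:flat} holds with a polynomial dependence on $m$. We have not tried to minimize $m_0$.

These moves also appear in simulations of polymers, where Madras and Sokal \cite{MS} showed that they do not connect all self-avoiding walks. For chains that move continuously in space, with links of varying lengths, reconfiguration was shown to be PSPACE-hard by Alt, Knauer, Rote, and Whitesides \cite{AKRW}. In Theorem \ref{th:thick} the links have unit length, the target is the straight arm, and the tunnel is fixed and has no obstacles. The proof starts from the constraint logic of Hearn and Demaine \cite{HD}, in the bounded bandwidth form due to van der Zanden \cite{vdZ}, who built on work of Wrochna \cite{Wr}.

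\bigskip

Section \ref{sec:prelim} defines the arm and recalls how to optimize a motion within its homotopy class. In Section \ref{sec:structure} we show that, in a flat tunnel, the effect of the west-facing links is confined to a bounded number of joints near the tip. Section \ref{sec:optimal} uses this to find boundedly many homotopy classes, one of which contains an optimal motion; this proves Theorem \ref{th:flat}. In Section \ref{sec:hard} we fold the arm into a lock and prove Theorem \ref{th:thick}.

\section{\textsf{Preliminaries}}\label{sec:prelim}

\subsection{\textsf{The unrestricted arm}}

The \emph{tunnel} of width $m$ and thickness $h$ is the set of $(x,y,z)\in\mathbb Z^3$ with $x\ge0$, $0\le y\le m$, and $0\le z\le h$. It is \emph{flat} if $h=0$, and then we omit $z$. We call $x$, $y$, and $z$ the \emph{column}, \emph{row}, and \emph{layer} of a point. The unit steps along the three axes are $\E,\W$; $\N,\S$; and $\U,\D$.

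\begin{definition}
A \emph{position} is a lattice path $p_0,\dots,p_n$ of distinct points of the tunnel, called \emph{joints}, where $p_0$ is the origin. We also write it as the word of its links. There are two kinds of \emph{moves}, each allowed whenever its result is a position:
\begin{itemize}
\item \emph{Switching a corner}: two consecutive perpendicular links exchange directions.
\item \emph{Flipping the end}: the last link turns by $90^\circ$.
\end{itemize}
A position is \emph{reachable} if moves connect it to $\E^n$, and \emph{monotone} if it has no $\W$ link.
\end{definition}

To \emph{slide} a link is to move it along the word by switching corners. In a monotone position we can always slide the last link other than $\E$ to the tip, and then flip it to $\E$. Therefore every monotone position is reachable, through monotone positions, in at most $n^2$ moves.

\subsection{\textsf{The state complex}}

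Until Section \ref{sec:hard} the tunnel is flat. Let $\Gamma$ be the graph on its points whose edges are the diagonals of unit squares. A move carries one joint along one edge of $\Gamma$. The \emph{state complex} $X$ consists of the cubes of $\Gamma^n$ all of whose vertices are positions.

Call two moves \emph{independent} if their joints are neither equal nor consecutive, and their edges in $\Gamma$ are disjoint. Moves available at a position span a cube exactly when they are pairwise independent. (If joints $i$ and $i+1$ moved in a common cube, they would use the two diagonals of one unit square, and joint $i-1$ would lie on the second diagonal.) Thus the links of vertices are flag, and the universal cover of each component of $X$ is CAT(0), as for any reconfigurable system \cite{AG,GP}.

A \emph{step} performs a set of independent moves at once. The \emph{time} and the \emph{Euclidean length} of a path in $X$ are its lengths when the cubes carry the $\ell_\infty$ and $\ell_2$ metrics. The number of moves of an edge path is its $\ell_1$ length.

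We use two known results. For a finite poset $P$, the cubical complex $X(P)$ whose vertices are the order ideals of $P$ is CAT(0), and hence contractible \cite{AOS}. The subcomplex $\M\subseteq X$ spanned by the monotone positions is CAT(0) \cite{ABCG}.

\subsection{\textsf{Optimizing within a homotopy class}}

The next statement collects results of \cite{AG,ABY,Ha}. All homotopies fix endpoints.

\begin{proposition}\label{prop:class}
Given an edge path in $X$, one can find in polynomial time homotopic paths that minimize the $\ell_1$ length, the number of steps, and the time. The first is an edge path, and the last two minima are equal. The Euclidean length can be minimized to within $\varepsilon$ in time that is also polynomial in $\log\frac1\varepsilon$.
\end{proposition}

\begin{proof}
Lift the path to the universal cover. It is shortest if and only if it crosses no hyperplane twice \cite{Sa}. Otherwise, it runs alongside a hyperplane between a closest pair of repeated crossings. We then see a move and its reverse separated only by moves independent of them, and we cancel the pair. Repeating this gives a shortest edge path.

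Order its moves by the transitive closure of ``comes before and is not independent of,'' and call this poset $B$. Its linear extensions are the shortest edge paths, and the convex hull of the two lifted endpoints is $X(B)$. By \cite[Section 7]{ABY}, repeatedly performing all the minimal remaining elements of $B$ minimizes both steps and time. Hayashi's algorithm \cite{Ha} approximates the Euclidean geodesic in $X(B)$ in time polynomial in $|B|$ and $\log\frac1\varepsilon$.
\end{proof}

The problem is therefore to find the right homotopy class. The following example, which is not used later, shows that there can be more than one.

\begin{example}
In a wide tunnel, let $P=\N\E\S\E^4\N^3\W^3\S$ and $Q=\E^3\N\E\S\E\N^3\W^3\S$. The position $P\W$ is reachable, since its last eight links can be turned into $\N^3\W^5$ and then into $\N^8$. Swing the tip from $P\W$ to $P\E$, slide the hump $\N\E\S$ east to get $Q\E$, swing back to $Q\W$, and slide the hump back. Count the flips of the tip between $(1,2)$ and $(2,1)$ made while $p_3=(3,0)$. Our loop has exactly one. Every square of $X$ has an even number, because joint $3$ can leave $(3,0)$ only for $(2,1)$. So the loop does not contract.
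\end{example}

\section{\textsf{The state complex in a flat tunnel}}\label{sec:structure}

\subsection{\textsf{Hooks}}

The \emph{vertical word} of a position is the subword formed by its letters $\N$ and $\S$.

\begin{definition}
Consider a position that is not monotone, and let $c\ge1$ be the number of $\E$ links before its first $\W$. Between the $c$th $\E$ and that $\W$ lies a nonempty straight segment, facing in a direction $A\in\{\N,\S\}$. In the vertical word, this segment belongs to a maximal block of $A$s. Let $u$ be the part of the vertical word before that block. The \emph{type} of the position is $\kappa=(c,u,A)$. We set
\[
L=n-c-|u|,\qquad V=uA^L,
\]
and we call the part of the arm after the $c$th $\E$ its \emph{hook}. The hook has at most $L$ links.
\end{definition}

\begin{lemma}\label{lem:type}
Switching a corner preserves the type. Flipping the end either preserves the type or produces a monotone position with vertical word $V$.
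\end{lemma}

\begin{proof}
A switch preserves the order of the vertical links and the order of the horizontal links. It adds at most one link to the straight segment or removes at most one, and the segment cannot become empty. So the segment stays in the same block.

The type depends only on the links up to the first $\W$, so a flip preserves it unless that $\W$ is the last link. In that case it can only turn into $A$, and the vertical word becomes $V$.
\end{proof}

Call $\kappa$ \emph{admissible} if the walk $V$, started at row $0$, stays between rows $0$ and $m$. This forces $L\le m$. By Lemma \ref{lem:type}, every reachable position is monotone or has an admissible type.

Fix an admissible $\kappa$. Let $X_\kappa$ be the subcomplex of $X$ spanned by the positions of type $\kappa$ and the monotone positions with vertical word $V$. In the latter positions there are also at most $L$ links after the $c$th $\E$, and we again call them the hook. By Lemma \ref{lem:type}, every cube with a vertex of type $\kappa$ lies in $X_\kappa$.

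\subsection{\textsf{A distributive lattice}}

Let $\nu_i$ be the number of vertical links among the first $i$ links of a position. Moving joint $i$ changes $\nu_i$ by $1$ and fixes the other coordinates. Hence $\nu=(\nu_0,\dots,\nu_n)$ extends to a map $X\to\mathbb R^{n+1}$ that sends each cube isometrically to a unit cube.

Let $\Lambda$ be the set of integer vectors with $0\le\nu_i\le\min(i,|V|)$ that satisfy the following implications, whenever the indices make sense:
\begin{equation}\label{eq:imp}
\nu_i\ge a\quad\Longrightarrow\quad
\begin{cases}
\nu_{i+1}\ge a,\\
\nu_{i-1}\ge a-1,\\
\nu_{i-2}\ge a-1&\text{if }V_{a-1}\ne V_a.
\end{cases}
\end{equation}
The last one says that opposite vertical links are not consecutive. So $\Lambda$ encodes the monotone positions whose vertical word is a prefix of $V$. The union $\widehat\Lambda$ of the unit cubes with all vertices in $\Lambda$ is thus a copy of a subcomplex of $\M$.

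The vertical word of every vertex of $X_\kappa$ has at most $|V|$ letters and begins with $uA$, which contains all the changes of letter in $V$. Therefore $\nu(X_\kappa)\subseteq\widehat\Lambda$.

\begin{lemma}\label{lem:lattice}
The sets $\Lambda$ and $\widehat\Lambda$ are closed under coordinatewise minima and maxima. Each cover relation of the lattice $\Lambda$ raises one coordinate by $1$, and each interval of $\Lambda$ spans a contractible subcomplex of $\widehat\Lambda$.
\end{lemma}

\begin{proof}
For $i\ne j$, an implication $\nu_i\ge a\Rightarrow\nu_j\ge b$ holds at all vertices of the smallest cube containing a real point if and only if that point satisfies $\nu_i>a-1\Rightarrow\nu_j\ge b$. Conditions of both forms are preserved by minima and maxima.

Let $\nu<\nu'$ in $\Lambda$. Among the indices with $\nu_i<\nu'_i$, choose one with $\nu_i$ smallest, and among those take $i$ largest. Put $a=\nu_i+1$. The conclusions of \eqref{eq:imp} hold for $\nu'$. They also hold for $\nu$, since a failure would contradict the choice of $i$. So we may raise $\nu_i$ by $1$ and stay in $\Lambda$. By Birkhoff's theorem, an interval of $\Lambda$ is the lattice of order ideals of a poset $P$, and the complex it spans is $X(P)$.
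\end{proof}

\subsection{\textsf{The front of the arm}}

Let $K=(m+2)^2$ and $J=\max(0,n-K)$. The \emph{front} of a position is $(p_J,\dots,p_n)$, and its \emph{back} is $(\nu_0,\dots,\nu_{J-1})$. Taking fronts defines a cubical projection $\pi$ from $X_\kappa$ onto a subcomplex $\Phi_\kappa$ of a power of $\Gamma$. All joints of a front lie within $K$ columns of column $c$, so the number of cells of $\Phi_\kappa$ is bounded in terms of $m$.

The hook lies in the columns $x\ge c-m$. The rest of the arm is monotone and ends in column $c$. So the joints with $x\ge c-m$ form a final segment of the arm, and there are at most $(m+1)^2+m\le K$ of them. If $J>0$, it follows that $p_J$ lies west of column $c-m$. In particular $\nu_J$ is $J$ minus the column of $p_J$, so the front determines $\nu_J,\dots,\nu_n$.

\begin{lemma}\label{lem:front}
For each open cell $F$ of $\Phi_\kappa$, the map $\nu$ identifies $\pi^{-1}(F)$ with the set of points of $\widehat\Lambda$ whose coordinates $\nu_J,\dots,\nu_n$ come from a point of $F$. The fibers of $\pi$ are contractible, and $\pi:X_\kappa\to\Phi_\kappa$ is a homotopy equivalence.
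\end{lemma}

\begin{proof}
We may assume $J>0$. Let $p$ be a vertex of $X_\kappa$, and let $\nu'\in\Lambda$ agree with $\nu(p)$ for $i\ge J$. Replace the first $J$ links of $p$ by those of the monotone position encoded by $\nu'$. The new path agrees with that monotone position up to its $c$th $\E$, so this part does not intersect itself. The new joints lie west of column $c-m$, so they miss the hook. The vertical word is unchanged. We thus obtain a vertex of $X_\kappa$ with coordinates $\nu'$ and the same front as $p$, and it is the only one. For $i<J$ the location of joint $i$ depends only on $\nu_i'$, so cubes correspond to cubes. This proves the first claim.

The fiber over a point of $F$ is spanned by the backs that form an element of $\Lambda$ with every vertex of $F$. Once the front is fixed, an implication between a front coordinate and a back coordinate is at most a bound on the latter. So these backs, completed by any one vertex of $F$, form an interval of $\Lambda$. The fiber is contractible by Lemma \ref{lem:lattice}. Finally, a surjective piecewise linear map of compact polyhedra with contractible fibers is a homotopy equivalence \cite{Sm}.
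\end{proof}

\begin{lemma}\label{lem:lift}
The graph of $\Phi_\kappa$ can be computed in time $f(m)\,n^{O(1)}$. An edge path of length $r$ in $\Phi_\kappa$ can be lifted in polynomial time to an edge path of $X_\kappa$ with $O((r+1)n^2)$ moves, with any prescribed lifts of its endpoints.
\end{lemma}

\begin{proof}
There are boundedly many candidates for a vertex or an edge of $\Phi_\kappa$. For each one, start from the zero back and raise coordinates as long as \eqref{eq:imp} forces us to, using both fronts in the case of an edge. Then test whether the result is a vertex or an edge of $X_\kappa$. If any back works, then this least one works, by Lemma \ref{lem:front}. This gives the graph, together with a lift of each edge. By Lemmas \ref{lem:lattice} and \ref{lem:front}, two vertices with the same front are joined within their fiber, through their coordinatewise minimum, by at most $n^2$ moves.
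\end{proof}

\section{\textsf{Optimal motions in a flat tunnel}}\label{sec:optimal}

A motion can last a long time, and meanwhile its front could wander through many homotopy classes. We now show that this never helps. Paths in this section are piecewise linear, and ``no longer'' refers to the $\ell_1$, $\ell_2$, and $\ell_\infty$ lengths at once.

\begin{lemma}\label{lem:short}
Let $\gamma$ be a path in $X_\kappa$ from $s$ to $t$.
\begin{itemize}
\item[a.] If $s,t\in\M$, then they are joined by a path in $\M$ that is no longer than $\gamma$.
\item[b.] If $\pi(s)$ and $\pi(t)$ lie in the same open cell $F$, then $s$ and $t$ are joined by a path in $\pi^{-1}(F)$ that is no longer than $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace each point of the path $\nu\circ\gamma$ by its coordinatewise median with $\nu(s)$ and $\nu(t)$. This truncates each coordinate to the interval between its initial and final values. The endpoints are unchanged, and no coordinate moves faster than before. The new path lies in $\widehat\Lambda$ by Lemma \ref{lem:lattice}. In case a we read it as a path in $\M$. In case b its coordinates $\nu_J,\dots,\nu_n$ stay in the open cube corresponding to $F$, so Lemma \ref{lem:front} lets us read it as a path in $\pi^{-1}(F)$.
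\end{proof}

\begin{proposition}\label{prop:list}
Given reachable positions $p$ and $q$, one can compute in time $f(m)\,n^{O(1)}$ a list of at most $f(m)$ edge paths from $p$ to $q$, each with at most $f(m)\,n^2$ moves, with the following property. Every path from $p$ to $q$ can be replaced by one that is no longer and is homotopic to a path on the list.
\end{proposition}

\begin{proof}
Let $\kappa$ and $\kappa'$ be the types of $p$ and $q$; if either position is monotone, omit the corresponding piece below. Let $\gamma$ be a path from $p$ to $q$. By Lemma \ref{lem:type}, each excursion of $\gamma$ that leaves $\M$ and returns to it stays in the subcomplex of a single admissible type. We remove these excursions with Lemma \ref{lem:short}a. Now either $\gamma$ lies in $X_\kappa=X_{\kappa'}$, or it consists of a piece in $X_\kappa$, a piece in $\M$, and a piece in $X_{\kappa'}$.

The front of the piece in $X_\kappa$ passes through a finite sequence of open cells of $\Phi_\kappa$. If a cell occurs twice, Lemma \ref{lem:short}b shortens this sequence. So we may assume that no cell occurs twice, and likewise for $\kappa'$.

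It remains to identify the homotopy class of the resulting path. For this purpose we may move the points where the pieces meet to vertices of their cubes, which lie in $\M$. Choose a vertex in each cell of the sequence. We see that the projection of the first piece is homotopic to an edge path in $\Phi_\kappa$ whose length is at most $K+1$ times the number of cells of $\Phi_\kappa$. By Lemma \ref{lem:front}, this edge path and the endpoints determine the piece up to homotopy. The same holds for the last piece. The whole fiber over the front of a monotone position lies in $\M$, and $\M$ is simply connected. Hence the two edge paths determine the class of the whole path.

To make the list, enumerate the edge paths of at most this length in $\Phi_\kappa$ from $\pi(p)$ to the front of a monotone position, and do the same for $q$. Lift them by Lemma \ref{lem:lift}, and join each pair inside $\M$ by way of $\E^n$. If $\kappa=\kappa'$, also lift the edge paths of at most this length from $\pi(p)$ to $\pi(q)$.
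\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flat}]
Monotone positions are reachable. By Lemmas \ref{lem:type} and \ref{lem:lift}, a position of type $\kappa$ is reachable exactly when $\kappa$ is admissible and its front is connected in $\Phi_\kappa$ to the front of a monotone position. This proves part a. For the remaining claims, apply Proposition \ref{prop:class} to each path on the list of Proposition \ref{prop:list}, and keep the best result for each metric.
\end{proof}

\section{\textsf{An arm that is hard to straighten}}\label{sec:hard}

We now allow a second layer. We will fold the arm into a mechanism whose tip is trapped until a puzzle has been solved, and which can be taken apart completely once the tip is free.

\subsection{\textsf{Constraint puzzles}}

In a \emph{constraint graph}, the edges at each vertex are divided into two \emph{groups}, or into three groups of one edge each. An orientation is \emph{legal} if every vertex has a group all of whose edges point to it. A \emph{puzzle} is a constraint graph with a legal orientation and a target edge. A \emph{solution} reverses one edge at a time, keeping the orientation legal, until the target edge is reversed.

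A vertex with groups of sizes $1$ and $2$ is an \textsc{and} vertex, and one with three groups is an \textsc{or} vertex. An \textsc{or} vertex is \emph{protected} if two specified edges never point to it simultaneously; we list these as its first and third groups. A graph has \emph{bandwidth} at most $b$ if its vertices can be numbered consecutively so that neighbors differ by at most $b$. We need the following results.

\begin{theorem}\label{th:ncl}
\begin{itemize}
\item[a.] {\rm(van der Zanden \cite{vdZ})} For some constant $b$, deciding solvability is PSPACE-complete for puzzles of bandwidth at most $b$ with only \textsc{and} and \textsc{or} vertices.
\item[b.] {\rm(Hearn--Demaine \cite{HD})} There are two fixed planar gadgets, made of \textsc{and} and \textsc{or} vertices, whose substitution into a puzzle does not affect which edges can be reversed. The first replaces a crossing of two edges, and two opposite outer edges of it never both point outward. The second replaces an \textsc{or} vertex, always has an outer edge pointing inward, and contains only protected \textsc{or} vertices.
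\end{itemize}
\end{theorem}

\begin{definition}
A puzzle is \emph{$k$-layered} if its \textsc{or} vertices are protected and it is drawn as follows. The vertices are disjoint horizontal segments on lines numbered $1,\dots,k-1$ from south to north. The edges are vertical segments between consecutive lines. Along each vertex, the groups appear in order from west to east. Line $1$ contains a single vertex $w$, with two groups of one edge each. The first of these is the target edge, and it initially points away from $w$.
\end{definition}

\begin{lemma}\label{lem:layer}
For every $b$ there is an even $k$ with the following property. A puzzle with $s$ vertices, and with bandwidth and degrees at most $b$, can be converted in polynomial time into a $k$-layered puzzle with $O(s)$ vertices. One is solvable if and only if the other is, and a solution of the new puzzle with $\mu$ reversals gives a solution of the old one with at most $\mu+1$.
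\end{lemma}

\begin{proof}
Draw the vertices as segments on one line, in the bandwidth order or its reverse, so that the head of the target edge is west of its tail. Attach the edges in the order of their groups. Draw the target edge as a rectangular arch below the line, and the other edges as rectangular arches above it. Each arch overlaps boundedly many others, so boundedly many heights suffice and there are $O(s)$ crossings.

Replace the crossings and then the \textsc{or} vertices by the gadgets of Theorem \ref{th:ncl}b, refining the grid by a constant factor. The new vertices have degree $3$. Three edges have only one cyclic order up to reversal, and a list of groups may be reversed, so we can draw these vertices as segments with their groups in order. Finally, subdivide the edges: each horizontal piece, and each place where a vertical piece crosses a line, becomes a vertex with two groups of one edge each. The horizontal piece of the target edge is $w$.

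A subdivided edge can be reversed piece by piece, starting from its head, so a solution of the old puzzle gives a solution of the new one. Conversely, each old edge has become a chain, and in a legal orientation this chain points into at most one of its two ends. Orient the old edge towards the end that it pointed into most recently. This orientation is always legal, and it changes by at most one edge at a time. When the new target edge points to $w$, the original head of the old target edge no longer needs that edge, so at most one more reversal finishes the solution.
\end{proof}

\begin{lemma}\label{lem:slow}
For every $s\ge2$ there is a solvable puzzle with $O(s)$ vertices, and with bandwidth and degrees bounded independently of $s$, whose solutions have at least $2^{s-1}$ reversals.
\end{lemma}

\begin{proof}
We use a variant of the Chinese rings. Take dials $t_1,\dots,t_s\in\{0,\dots,6\}$, initially $0$, which turn by one unit at a time. For $i\ge2$, require $t_{i-1}=6$ when $t_i\in\{1,5\}$, and $t_{i-1}=0$ when $t_i=3$. By induction, dial $i$ can travel between $0$ and $6$ while the later dials rest at even values. Each such trip contains at least two trips of dial $i-1$. So $t_s=6$ can be reached, and this takes at least $2^{s-1}$ turns.

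Let the Boolean variable $a_{i,j}$ mean $t_i\ge j$, for $1\le j\le6$. The allowed settings are described by the clauses $\neg a_{i,j+1}\vee a_{i,j}$ together with, for $i\ge2$,
\[
\neg a_{i,j}\vee a_{i,j+1}\vee a_{i-1,6}\quad(j=1,5),\qquad
\neg a_{i,3}\vee a_{i,4}\vee\neg a_{i-1,1}.
\]
Form the incidence graph of variables and clauses. At a clause, each edge is a group. At a variable, the two groups are its positive and its negative occurrences. Orient an edge towards its clause when its literal is true, and take the positive occurrence of $a_{s,6}$ as the target.

To change a variable, we turn its outgoing edges inward and then turn its other edges outward. Conversely, in a sequence of legal orientations, make a literal true whenever its edge points to the clause, and otherwise let variables keep their values. This gives satisfying assignments that change by at most one variable per reversal.
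\end{proof}

\subsection{\textsf{Folding the arm into a lock}}

Fix a $k$-layered puzzle with $k$ even, and a tunnel with $m\ge5k+2$ and $h\ge1$. We shift the numbering of the columns so that the base is far west of column $0$.

Perturb the drawing and stretch it horizontally so that it lies between columns $0$ and $\ell$, where $\ell$ is even and linear in the size of the puzzle, and so that:
\begin{itemize}
\item a vertex $v$ on line $r$ has endpoints $\alpha_v<\beta_v$, both congruent to $r+1$ modulo $2$;
\item an edge $e$ between lines $r$ and $r+1$ lies in a column $x_e\equiv r\pmod 2$;
\item the \emph{marked columns} $0,\ell,\alpha_v,\beta_v,x_e$ are at least $30$ apart, except that $\beta_w=\ell$.
\end{itemize}
The arm consists of \emph{rails} in layer $0$, followed by a \emph{cover} that lies mostly in layer $1$. Let $\lambda$ be the number of links of the cover, which is described below.

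\medskip\noindent\textbf{The rails.}
For $0\le r\le k$, rail $r$ follows row $5r$, heading east if $r$ is even and west if $r$ is odd. Rail $0$ starts at the base. An eastbound rail ends in column $\ell+\lambda+3$ and is joined to the next rail by $(\N\W\N\E)^2\N$. A westbound rail ends in column $-2$ and is joined to the next by $(\N\E\N\W)^2\N$. After rail $k$, the arm takes one step $\N$ and returns along row $5k+1$ to column $0$. We place the base so that rail $0$ contains at least half of all the links.

Rails $0$ and $k$ are straight. For $0<r<k$, the link of rail $r$ between columns $x$ and $x+1$ lies in row $5r+\rho_r(x)$, and consecutive links are joined by straight north--south segments. To define the \emph{rest profile} $\rho_r$, start with $\rho_r(x)=1$ if $1\le x\le\ell-2$ and $x\equiv r+1\pmod2$, and $\rho_r(x)=0$ otherwise. We call the peaks and valleys of a profile its \emph{teeth}. Then, for each vertex $v$ on line $r$ with $g$ groups, make these changes:
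\begin{itemize}
\item Raise the peaks at $\alpha_v$ and $\beta_v$ to $4$. These are the \emph{pins} of $v$. There is no pin at $\beta_w=\ell$.
\item Erase the peaks at $\beta_v-2j$ for $1\le j<g$, by setting the profile to $0$ there.
\item For each edge $e$ in group $j$, set $\rho_r(x_e-2j+1)$ to $2$ if $e$ goes north from $v$, and to $-1$ if it goes south. By parity, this raises a peak or deepens a valley. This tooth is the \emph{port} of $e$ at $v$.
\end{itemize}
Finally set $\rho_1(\ell-5)=-3$. This valley, in row $2$, is the \emph{latch}. We treat it as an extra port in group $2$ of $w$, associated with column $\ell-2$.

To \emph{set $v$ to $j$} is to shift the rest profile strictly between $\alpha_v$ and $\beta_v$ east by $2j-2$, filling in with zeros. The erased peaks leave room for this. A port of $v$ then meets the column of its edge if and only if it belongs to group $j$. Initially, we set each vertex to a group whose edges point to it. In particular $w$ is set to $2$.

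\medskip\noindent\textbf{The cover.}
From $(0,5k+1,0)$ the arm takes a step $\U$. It then runs south along column $0$ to row $0$, steps $\E$, runs north along column $1$ to row $5k+1$, steps $\E$, and so on, until it arrives at $(\ell,0,1)$. It finishes with $\E\N\D\W^4$, so that $p_{n-1}=(\ell-2,1,0)$.

To install a \emph{bolt} in two adjacent rows of a column is to replace the link $A$ of the cover between them by $\D A\U$. The bolt occupies two points of layer $0$. We install:
\begin{itemize}
\item for each edge $e$ between lines $r$ and $r+1$, a bolt in column $x_e$, in rows $5r+3,5r+4$ if $e$ points south and in rows $5r+2,5r+3$ if it points north;
\item for each pin at $x$ on rail $r$, bolts in columns $x-1$ and $x+2$, in rows $5r+2,5r+3$;
\item in columns $0$ and $\ell$, two bolts filling rows $5r+1,\dots,5r+4$, for each $0<r<k$. These form the \emph{walls}.
\end{itemize}

A port meets the column of its edge only if the edge points to its vertex, and then the bolt is out of its way; see Figure \ref{fig:edge}. Features at different marked columns are far apart. So we have defined a position $p$, and its length can be taken linear in $\ell$ for fixed $k$.

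\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\draw[gray!30] (0,0) grid (11,6);
\draw[very thick] (0,0)--(1,0)--(1,1)--(2,1)--(2,0)--(3,0)--(3,1)--(4,1)--(4,0)--(5,0)--(5,2)--(6,2)--(6,0)--(7,0)--(7,1)--(8,1)--(8,0)--(9,0)--(9,1)--(10,1)--(10,0)--(11,0);
\draw[very thick] (0,6)--(1,6)--(1,5)--(2,5)--(2,6)--(3,6)--(3,5)--(4,5)--(4,6)--(5,6)--(5,5)--(6,5)--(6,6)--(7,6)--(7,4)--(8,4)--(8,6)--(9,6)--(9,5)--(10,5)--(10,6)--(11,6);
\draw[line width=5pt,gray,line cap=round] (6,3)--(6,4);
\node[below] at (6,0) {$x_e$};
\begin{scope}[xshift=14cm]
\draw[gray!30] (0,0) grid (11,6);
\draw[very thick] (0,0)--(1,0)--(1,1)--(2,1)--(2,0)--(3,0)--(3,2)--(4,2)--(4,0)--(5,0)--(5,1)--(6,1)--(6,0)--(7,0)--(7,1)--(8,1)--(8,0)--(9,0)--(9,1)--(10,1)--(10,0)--(11,0);
\draw[very thick] (0,6)--(1,6)--(1,5)--(2,5)--(2,6)--(3,6)--(3,5)--(4,5)--(4,6)--(5,6)--(5,4)--(6,4)--(6,6)--(7,6)--(7,5)--(8,5)--(8,6)--(9,6)--(9,5)--(10,5)--(10,6)--(11,6);
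\draw[line width=5pt,gray,line cap=round] (6,2)--(6,3);
\node[below] at (6,0) {$x_e$};
\end{scope}
\end{tikzpicture}
\caption{Layer $0$ near an edge pointing south (left) and north (right). The gray bolt keeps the two ports from meeting column $x_e$ at the same time.\label{fig:edge}}
\end{figure}

\subsection{\textsf{Freeing the tip solves the puzzle}}

\begin{proposition}\label{prop:sound}
If $p$ can be straightened in $\mu$ moves, then the puzzle has a solution with at most $\mu$ reversals.
\end{proposition}

\begin{proof}
Switches only permute the links, so the motion contains a flip. We follow the motion up to its first flip.

\smallskip\noindent\emph{Step 1: the possible switches.}
We claim that each switch does one of two things. Either it slides a north--south link of one of the rails $1,\dots,k-1$ within columns $1,\dots,\ell-1$, or it slides the $\U$ or $\D$ of a bolt outside the walls along its column, within rows $1,\dots,5k-1$.

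Suppose this has been true so far. Then the points $(x,y,0)$ with $x\in\{0,\ell\}$ and $5\le y\le5k$ are still all occupied. So a bolt in a wall cannot lengthen, and it is too short to shrink. A north--south link of rail $r$ entering a wall would be an outermost one, joining rows $5r$ and $5r+1$, so it is blocked. The straight rails $0$ and $k$ keep the bolts out of rows $0$ and $5k$.

A link lying between two opposite links cannot be switched with either of them. This freezes all the turns at the ends of the rails and at the ends of the columns of the cover. Four corners remain, at the two ends of the first $\U$ and of the last $\D$. They would move to $(1,5k+1,1)$, $(0,5k,0)$, $(\ell+1,0,0)$, and $(\ell,1,1)$, which are all occupied. This proves the claim.

\smallskip\noindent\emph{Step 2: bolts keep rails apart.}
In layer $0$ of any column from $0$ to $\ell$, each rail occupies a nonempty interval, and each bolt in that column occupies an interval of at least two points. These intervals are disjoint, and a switch adds or removes at most one point, so their order never changes. Thus, in the column of a bolt installed between rails $r$ and $r+1$, there are always at least two points between those rails.

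\smallskip\noindent\emph{Step 3: the pins stay in place.}
A tooth is the horizontal segment between two successive north--south links of a rail that face in opposite directions, so the teeth keep their identities. If a tooth begins in column $d$, reading from the west, then it meets columns $d$ and $d+1$. Along a rail the numbers $d$ increase strictly and lie in $[1,\ell-2]$. Let the \emph{displacement} $\delta$ of a tooth be $d$ minus its value in the rest profile. A switch changes at most one displacement, by $1$.

As long as all pins have $\delta=0$, counting columns gives:
\begin{itemize}
\item[$(*)$] For a vertex $v$ with $g$ groups, the displacements of the teeth between $\alpha_v$ and $\beta_v$ lie in $[0,2g-2]$ and increase weakly from west to east. All other teeth have $|\delta|\le1$.
\end{itemize}
A point of rail $r+1$ above row $5r+6$ lies between the two valleys adjacent to a pin or to a raised port. By $(*)$, it is within $10$ columns of the marked column of that pin or port.

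Now consider a first switch that displaces a pin, say the one at $x$ on rail $r$. Afterwards this pin meets column $x-1$ or $x+2$ in row $5r+4$. Rail $r+1$ has not moved, and in that column it does not rise above row $5r+6$. This contradicts Step 2. Hence $(*)$ always holds.

\smallskip\noindent\emph{Step 4: reading off the solution.}
Call a port in group $j$ \emph{active} if $\delta\in\{2j-2,2j-1\}$. An active port meets the column of its edge. The two ports of an edge lie in rows $5r+2$ and $5r+4$, so by Step 2 they are never both active.

By $(*)$, every vertex has a group whose ports are all active. Indeed, if $g=2$, then either all ports of group $1$ have $\delta\le1$, or all ports of group $2$ have $\delta=2$. If $g=3$ and the middle port is inactive, then either it has $\delta\le1$ and the first port is active, or it has $\delta=4$ and the third port is active.

Orient each edge towards the end where it was most recently active, keeping its initial direction if it has never been active. This orientation starts as the given one, is always legal, and changes by at most one edge per switch.

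For the first flip, the tip must move to $(\ell-2,2,0)$: the other three options are blocked by rail $0$, the cover, and the floor. So the latch is inactive at that moment. Then group $1$ of $w$ is active, and the target edge points to $w$.
\end{proof}

\subsection{\textsf{Solving the puzzle straightens the arm}}

The last stage of the straightening stores length in small humps that travel along the arm, as in de Gennes's reptation \cite{dG}. The \emph{shadow} of a position is the planar path obtained by deleting its $\U$ and $\D$ links.

\begin{lemma}\label{lem:shadow}
Suppose that a position lies in layers $0$ and $1$, and that its shadow does not intersect itself and begins with at least $n/2$ links $\E$. Then the position is reachable.
\end{lemma}

\begin{proof}
The arm lies in the bent strip of width $1$ above its shadow. There it avoids itself as long as no two of its $\U$ and $\D$ links are consecutive; these links are the repellent particles of \cite[Section 3.2]{ABY}. If there are $j$ of them, slide them to places $1,3,\dots,2j-1$ of the word. If $2j+1\le n$, flip the last link into the other layer, slide it to place $2j+1$, and repeat. Each flip removes the last link of the shadow. In the end the shadow has $\lfloor n/2\rfloor$ links, all of them $\E$. The position is now monotone, and hence reachable.
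\end{proof}

\begin{proposition}\label{prop:complete}
If the puzzle is solvable, then $p$ is reachable.
\end{proposition}

\begin{proof}
\emph{Step 1: following the solution.}
We keep the bolt of each edge in the place prescribed by the current orientation, and we keep each vertex set to a group whose edges point to it.

If the edges of groups $j$ and $j+1$ all point to $v$, then we can pass between these two settings. To shift a profile by one column, move its north--south segments one at a time, link by link, starting with the leading segment. This uses only points of the old and new profiles. We do it twice. The only ports that meet the columns of their edges along the way belong to groups $j$ and $j+1$, and their bolts are out of the way.

Suppose the solution next reverses an edge $e$ that points to $v$. If $v$ is set to the group of $e$, then all edges of some other group also point to $v$. That group is adjacent to the group of $e$, because \textsc{or} vertices are protected, so we set $v$ to it. Now neither port of $e$ meets column $x_e$, and two switches move the bolt by one row.

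When the target edge is reversed, both edges of $w$ point to $w$, and we set $w$ to $1$. The latch withdraws to columns $\ell-5$ and $\ell-4$.

\smallskip\noindent\emph{Step 2: releasing the tip.}
In layer $0$, rows $2,3,4$ of columns $\ell-2,\dots,\ell+1$ are now empty. Three times, flip the last link to $\N$ and slide it back past the remaining $\W$ links of the cover. Then flip the last $\W$ to $\U$. The arm now ends in $\E\N\D\N^3\U$, and the cover has no $\W$ links.

\smallskip\noindent\emph{Step 3: straightening the cover.}
We treat the columns $x=\ell+1,\ell,\dots,0$ in turn. Before treating column $x$, we will have two conditions. The cover east of column $x$ is a straight eastward tail in layer $1$, possibly empty. Also, the rails have no north--south links in columns $x+1,\dots,x+\lambda$. Both hold for $x=\ell+1$.

Take the links of the cover in column $x$ from last to first, omitting the initial $\U$ when $x=0$. Slide each one to the tip and flip it to $\E$. This moves the tail, which has at most $\lambda$ links, onto the eastward ray from the preceding joint. In layer $1$ that ray is empty. In layer $0$ its next $\lambda$ points are empty, because there the rails run straight along rows that they also occupy in column $x$.

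The tail is now in layer $1$ again. Slide all north--south links of the rails in column $x$ to column $x+\lambda$. Different rails occupy disjoint intervals of column $x$, so they do not collide. The two conditions now hold for $x-1$.

\smallskip\noindent\emph{Step 4: straightening the rails.}
The cover has become $\U\E^{\lambda-1}$. Flip its last link to $\N$ and slide that link back, to get $\U\N\E^{\lambda-2}$. The tail now lies in row $5k+2$, so the shadow does not intersect itself. Rail $0$ contains at least half of the links, and Lemma \ref{lem:shadow} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:thick}]
Choose $b$ large enough for the puzzles of Theorem \ref{th:ncl}a and Lemma \ref{lem:slow}. Take $k$ from Lemma \ref{lem:layer}, and let $m_0=5k+2$.

A motion can be guessed one move at a time in polynomial space, so reachability is in PSPACE by Savitch's theorem. It is PSPACE-hard by Theorem \ref{th:ncl}a, Lemma \ref{lem:layer}, and Propositions \ref{prop:sound} and \ref{prop:complete}.

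Applied to the puzzles of Lemma \ref{lem:slow}, the same construction gives reachable positions of length $O(s)$ that are at least $2^{s-1}-1$ moves away from the horizontal one. Lengthening rail $0$ gives such a position of every greater length, which proves part b.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AG} A.~Abrams and R.~Ghrist. State complexes for metamorphic robots. \emph{Int. J. Robotics Res.} 23 (2004), 811--826.

\bibitem{AKRW} H.~Alt, C.~Knauer, G.~Rote, and S.~Whitesides. On the complexity of the linkage reconfiguration problem. In \emph{Towards a Theory of Geometric Graphs}, Contemp. Math. 342, AMS, 2004.

\bibitem{ABY} F.~Ardila, T.~Baker, and R.~Yatchak. Moving robots efficiently using the combinatorics of CAT(0) cubical complexes. \emph{SIAM J. Discrete Math.} 28 (2014), 986--1007. arXiv:1211.1442.

\bibitem{ABCG} F.~Ardila, H.~Bastidas, C.~Ceballos, and J.~Guo. The configuration space of a robotic arm in a tunnel. \emph{SIAM J. Discrete Math.} 31 (2017), 2675--2702. arXiv:1608.04800.

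\bibitem{AOS} F.~Ardila, M.~Owen, and S.~Sullivant. Geodesics in CAT(0) cubical complexes. \emph{Adv. Appl. Math.} 48 (2012), 142--163.

\bibitem{DMS} D.~Denniston, R.~Muth, and V.~Singh. The configuration space of a robotic arm over a graph. \emph{Discrete Math. Algorithms Appl.} 15 (2023). arXiv:2111.06252.

\bibitem{dG} P.-G. de~Gennes. Reptation of a polymer chain in the presence of fixed obstacles. \emph{J. Chem. Phys.} 55 (1971), 572--579.

\bibitem{GP} R.~Ghrist and V.~Peterson. The geometry and topology of reconfiguration. \emph{Adv. Appl. Math.} 38 (2007), 302--323.

\bibitem{Ha} K.~Hayashi. A polynomial time algorithm to compute geodesics in CAT(0) cubical complexes. \emph{Discrete Comput. Geom.} 65 (2021), 636--654.

\bibitem{HD} R.~A. Hearn and E.~D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. \emph{Theoret. Comput. Sci.} 343 (2005), 72--96.

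\bibitem{MS} N.~Madras and A.~D. Sokal. Nonergodicity of local, length-conserving Monte Carlo algorithms for the self-avoiding walk. \emph{J. Stat. Phys.} 47 (1987), 573--595.

\bibitem{Sa} M.~Sageev. Ends of group pairs and non-positively curved cube complexes. \emph{Proc. London Math. Soc.} 71 (1995), 585--617.

\bibitem{Sm} S.~Smale. A Vietoris mapping theorem for homotopy. \emph{Proc. Amer. Math. Soc.} 8 (1957), 604--610.

\bibitem{Wr} M.~Wrochna. Reconfiguration in bounded bandwidth and tree-depth. \emph{J. Comput. System Sci.} 93 (2018), 1--10.

\bibitem{vdZ} T.~C. van der Zanden. Parameterized complexity of graph constraint logic. In \emph{IPEC 2015}, LIPIcs 43, 282--293.

\end{thebibliography}

\end{document}
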